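\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Maps}{\mathcal{M}}
\newcommand{\CV}{\overline{CV}}
\newcommand{\len}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{The stabiliser of a non-abelian free quotient of a surface group
       is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider an epimorphism from the fundamental group of a closed oriented
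  surface of genus $g \geq 3$ to a free group of rank $n$. We show that
  its stabiliser in the mapping class group is finitely generated if and
  only if $n \leq 1$. For $n \geq 2$ the stabiliser maps onto a free group
  of infinite rank, however large the genus. The homomorphism is built
  from an action on a simply-connected complex of multicurves.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g \geq 3$, let $\pi$
be its fundamental group and let $\varphi \colon \pi \to \Lambda$ be an
epimorphism. The stabiliser $\stab(\varphi)$ is the group of mapping
classes $f$ for which $\varphi \circ f_*$ is conjugate to $\varphi$. These
groups, and their analogues for a surface with one boundary component, are
the partial Torelli groups of Putman~\cite{Putman}. We are concerned with
the case where $\Lambda$ is the free group $F_n$. Here the possible ranks
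are $0 \leq n \leq g$.

If $\Lambda$ is finite then $\stab(\varphi)$ has finite index, and so it is
finitely generated. If $\Lambda = \Z$ then finite generation follows from
Johnson's theorem on the Torelli group~\cite{Johnson}. If $\Lambda = F_g$
then $\stab(\varphi)$ is the group generated by the twists about the
meridians of a handlebody (Luft~\cite{Luft}), and
McCullough~\cite{McCullough} proved that this group is not finitely
generated. As far as we know, no case with $2 \leq n < g$ had been decided.
The known results for other targets suggest that a fixed $\Lambda$ should
give well behaved groups once the genus is large. Putman~\cite{Putman}
proved homological stability for finite and for finitely generated abelian
$\Lambda$, and Cohen--Madsen~\cite{CohenMadsen} proved it for surfaces
mapping to a simply-connected space. For the analogous subgroups of
automorphism groups of free groups, with a fixed free abelian target,
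Ershov~\cite{Ershov} proved finite presentability in large rank.

We show that free targets behave in the opposite way. Whenever
$2 \leq n \leq g$ the group $\stab(\varphi)$ maps onto a free group of
infinite rank. The same holds for any $\Lambda$ with a non-abelian free
quotient, provided that $\varphi$ extends over a handlebody
(Theorem~\ref{main}). This decides finite generation for every free target
(Corollary~\ref{iff}). It also shows that for $\Lambda = F_2$ the
stabilisation map on first homology has a cokernel of infinite rank in
every genus (Corollary~\ref{unstable}).

An action on a simply-connected complex is commonly used to find a
presentation, as in Hatcher--Thurston~\cite{HatcherThurston} and
Brown~\cite{Brown}. In Section~\ref{method} we explain how to use one to
find a free quotient. Our complex is defined in Section~\ref{complex}. It
is a non-abelian relative of the complex of cycles of
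Bestvina--Bux--Margalit~\cite{BBM}, and we prove that it is simply
connected by the regular value argument of Hatcher~\cite{Hatcher}. In
Section~\ref{psi} we use the dynamics of Outer space, due to
Levitt--Lustig~\cite{LevittLustig}, to find families of trees which keep
away from the kernel of an epimorphism $F_g \to F_2$. They give infinitely
many regions of the complex, in each of which all the multicurves bound
discs in a single handlebody. In Section~\ref{calc} we measure how much a
path twists while it crosses such a region. As in McCullough's work, the
twisting is detected in an infinite cover of $\Sigma$.

\section{The method} \label{method}

Let $F_\infty$ be the free group with basis $e_1, e_2, \ldots$. Let a
group $G$ act simplicially on a connected and simply-connected simplicial
complex $X$. Suppose we have a $G$--set of \emph{labels}, and that each
label $\ell$ has an \emph{index} $i(\ell) \in \{1, 2, \ldots\}$ which is
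constant on orbits. Suppose also that some of the vertices of $X$ have
been given one label each, equivariantly. We call the other vertices
\emph{plain}, and we assume that there is a plain vertex $v_0$.

Write $\partial \ell$ for the set of plain vertices that are adjacent to a
vertex with label $\ell$. Finally, suppose that for each $\ell$ we have
integers $\tw_\ell(u,v)$, defined for $u, v \in \partial \ell$, and that
the following conditions hold.
\begin{itemize}
\item[$M_1$:] Adjacent labelled vertices have the same label.
\item[$M_2$:] $\tw_\ell(u,v) + \tw_\ell(v,v') = \tw_\ell(u,v')$.
\item[$M_3$:] If $u$ and $v$ are adjacent then $\tw_\ell(u,v) = 0$.
\item[$M_4$:] $\tw_{f\ell}(fu, fv) = \tw_\ell(u,v)$ for all $f \in G$.
\end{itemize}

\begin{definition}
  Let $P$ be an edge path with plain endpoints. By $M_1$, each maximal run
  of labelled vertices in $P$ has a single label $\ell$. The run is
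  preceded by some $u \in \partial\ell$ and followed by some
  $v \in \partial\ell$. The \emph{weight} of $P$ is the product in
  $F_\infty$ of the elements $e_{i(\ell)}^{\tw_\ell(u,v)}$, one for each
  run, in the order in which the runs occur.
\end{definition}

\begin{theorem} \label{machine}
  There is a homomorphism $\lambda \colon G \to F_\infty$ with the
  following properties.
  \begin{enumerate}
  \item If $f$ fixes a vertex with label $\ell$ then $\lambda(f)$ is
    conjugate to $e_{i(\ell)}^{\tw_\ell(u, fu)}$ for some
    $u \in \partial \ell$.
  \item If some vertex $u$ is joined to $fu$ by a path of plain vertices
    then $\lambda(f) = 1$.
  \end{enumerate}
\end{theorem}

The proof rests on two claims.

\begin{claim}
  The weight of a path depends only on its endpoints.
\end{claim}
\begin{proof}
  By $M_2$ there are functions $s_\ell \colon \partial\ell \to \Z$ with
  $\tw_\ell(u,v) = s_\ell(v) - s_\ell(u)$. To an oriented edge running
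  from a vertex labelled $\ell$ to a plain vertex $v$ assign
  $e_{i(\ell)}^{s_\ell(v)}$, and to the reversed edge assign the inverse.
  Assign $1$ to all other edges. The weight of a path is the product of
  the elements assigned to its edges.

  Since $X$ is simply connected, it suffices to check that the product
  around each triangle is trivial. This is clear if none or all of its
  vertices are labelled. If two are labelled then their labels agree, so
  the two edges at the plain vertex cancel. If one is labelled then the
  two edges at that vertex cancel by $M_3$.
\end{proof}

We can therefore write $w(u,v)$ for the weight of any path from $u$ to $v$.

\begin{claim}
  The map $\lambda(f) = w(v_0, fv_0)$ is a homomorphism.
\end{claim}
\begin{proof}
  Weights multiply under concatenation, and $w(fu,fv) = w(u,v)$ by $M_4$.
  Hence $\lambda(ff') = w(v_0, fv_0)\, w(fv_0, ff'v_0) =
  \lambda(f)\lambda(f')$.
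\end{proof}

\begin{proof}[Proof of Theorem \ref{machine}]
  For every plain vertex $u$ we have
  \[ \lambda(f) = w(v_0,u)\, w(u,fu)\, w(v_0,u)^{-1}, \]
  which proves the second property. For the first, let $f$ fix a vertex
  $v$ with label $\ell$. Take a path from $v_0$ to $v$, let $u$ be its
  last plain vertex and let $Q$ be the part from $u$ to $v$. Following $Q$
  and then the reverse of $fQ$ gives a path from $u$ to $fu$. It has a
  single run, and this run has label $\ell$.
\end{proof}

\section{The complex $\X$} \label{complex}

Fix an epimorphism $\varphi \colon \pi \to F_2$. A \emph{curve} is an
isotopy class of essential simple closed curves in $\Sigma$, and a
\emph{multicurve} is a set of curves that can be realised disjointly. The
\emph{pieces} of a multicurve are the components of its complement.

\begin{definition}
  A \emph{null system} is a multicurve such that $\varphi$ kills every
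  loop contained in one of its pieces. The complex $\X$ has a vertex for
  each null system, and a $k$--simplex for each chain
  $\sigma_0 \subsetneq \cdots \subsetneq \sigma_k$ of null systems.
\end{definition}

A null system is never empty, and $\stab(\varphi)$ acts simplicially on
$\X$. We shall pass back and forth between null systems and maps. Let
$M = \mathbb{C} \setminus \{0,1\}$ and identify $\pi_1 M$ with $F_2$. Let
$\Maps$ be the set of smooth maps $\Sigma \to M$ that induce $\varphi$ up
to conjugacy.

A \emph{cut} is a pair of straight rays in $M$, one running from $0$ into
the half-plane $\operatorname{Re} < 0$ and the other from $1$ into the
half-plane $\operatorname{Re} > 1$. Any two such rays are equal or
disjoint, and the complement of a cut is simply connected. Suppose that
$h \in \Maps$ is transverse to a non-empty finite set of cuts. The preimage
of their union is a closed $1$--manifold, and its essential components
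define a null system. Indeed, a loop missing the essential components can
be pushed off the discs bounded by the inessential ones, and then its image
lies in the complement of a cut.

Conversely, fix a hyperbolic metric on $\Sigma$ and give each simple closed
geodesic its standard collar $S^1 \times [0,1]$, so that disjoint geodesics
have disjoint collars. For a null system $\sigma$, let $\Maps(\sigma)$
consist of the maps in $\Maps$ which are locally constant outside the
collars of $\sigma$ and constant on each circle $S^1 \times \{s\}$ of these
collars. Such maps factor through the dual graph of $\sigma$. Now $\pi$
maps onto the fundamental group of this graph and $\varphi$ factors through
that quotient. Since $M$ is aspherical, it follows that $\Maps(\sigma)$ is
non-empty and that any two of its elements are joined by a smooth path in
$\Maps(\sigma)$. If $\sigma \subseteq \sigma'$ then
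$\Maps(\sigma) \subseteq \Maps(\sigma')$. Note also that if
$h \in \Maps(\sigma)$ is transverse to some cuts then their preimage
consists of circles $S^1 \times \{s\}$, so the resulting null system is
contained in $\sigma$.

\begin{theorem} \label{simply-connected}
  The complex $\X$ is non-empty, connected and simply connected. If
  $Y \subset \Sigma$ is a one-holed torus on which $\varphi$ is trivial,
  then the null systems that can be made disjoint from $Y$ span a
  non-empty connected subcomplex.
\end{theorem}
\begin{proof}
  Let $\sigma_1, \ldots, \sigma_k$ be the successive vertices of an edge
  loop. Divide the boundary of the disc $D$ into consecutive closed arcs
  $I_1, \ldots, I_k$. Consecutive vertices are nested, so there is a smooth
  family of maps $h_s$, for $s \in \partial D$, with
  $h_s \in \Maps(\sigma_j)$ whenever $s \in I_j$.

  Regard this family as a map $\partial D \times \Sigma \to M$. The image
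  of the loop $\partial D \times \{*\}$ commutes with the image of $\pi$,
  which is all of $F_2$, so this loop becomes null-homotopic. As $M$ is
  aspherical, the family extends to a smooth family $h_s$ defined for all
  $s \in D$.

  By Sard's theorem each $h_s$ is transverse to some cut, and this is an
  open condition on $s$. So we can triangulate $D$, with the endpoints of
  the $I_j$ among the vertices, and choose for each vertex $v$ a cut $r(v)$
  which is transverse to $h_s$ for all $s$ in the closed star of $v$. Given
  a simplex $\Delta$, pick $s \in \Delta$ and let $\rho(\Delta)$ be the
  null system defined by $h_s$ and the cuts $r(v)$ at the vertices of
  $\Delta$. By transversality the preimage of these cuts moves by an
  isotopy as $s$ varies in $\Delta$, so the choice of $s$ does not matter.
  The map $\rho$ preserves inclusions. It therefore defines a simplicial
  map from the barycentric subdivision of $D$ to $\X$.

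  For a simplex $\Delta$ of $\partial D$, let $\sigma(\Delta)$ be the
  smallest of the $\sigma_j$ with $\Delta \subseteq I_j$. This map also
  preserves inclusions, and it traverses the original loop. We have
  $\rho(\Delta) \subseteq \sigma(\Delta)$ for every such $\Delta$.
  Comparable order-preserving maps are homotopic, so the original loop is
  homotopic to the restriction of $\rho$ to $\partial D$. Hence it is
  null-homotopic.

  Any map in $\Maps$ together with a transverse cut gives a vertex of
  $\X$. Any two maps in $\Maps$ are homotopic, so the argument above, with
  an interval in place of $D$, shows that $\X$ is connected.

  For the last statement, repeat these two steps using only maps that are
  constant on $Y$, choosing the collars of the two given null systems to
  miss $Y$. Such maps exist, and any two are homotopic through such maps,
  because $\varphi$ factors through $\pi_1(\Sigma/Y)$. A transverse cut
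  must miss the image of $Y$, so every null system that arises is disjoint
  from $Y$.
\end{proof}

\section{The epimorphism $\psi$} \label{psi}

Let $F$ be the free group with basis $x_1, \ldots, x_g$, and put $a = x_1$
and $b = x_2$. By a theorem of Nielsen, any two epimorphisms $F \to F_2$
differ by an automorphism of $F$, see \cite[Section I.2]{LyndonSchupp}. We
are therefore free to work with a convenient one, and in this section we
choose it.

By a \emph{tree} we mean an $\R$--tree with a non-trivial minimal action of
$F$ that lies in the closure of Outer space. This includes the free minimal
simplicial trees, and every tree obtained from one of these by collapsing
some but not all of the orbits of edges. We write $\len{u}_T$ for the
translation length of $u \in F$, and $\Ch_T(u)$ for its characteristic set,
ie its axis or its fixed set. For $\alpha \in \Aut(F)$ the tree $T\alpha$
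is defined by $\len{u}_{T\alpha} = \len{\alpha(u)}_T$. Trees up to scale,
topologised by their translation lengths, form a compact metrisable space
$\CV$. For this and for the basic formulas below see \cite{CullerMorgan}.

We quote two further results. The first is bounded backtracking, see
\cite{GJLL} or \cite[Section 3]{KL1}.

\begin{theorem} \label{bbt}
  Let $B$ be a basis of $F$, let $p$ be a point of a tree and let
  $C = \sum_{y \in B} d(p, yp)$. If the product $uv$ is reduced in the
  basis $B$ then $up$ lies within distance $C$ of the segment $[p, uvp]$.
\end{theorem}

The second is north--south dynamics \cite{LevittLustig}, applied to a fully
irreducible automorphism with no periodic conjugacy classes; see also
\cite{KL2}. Such automorphisms exist because $g \geq 3$.

\begin{theorem} \label{north-south}
  There are $\theta \in \Aut(F)$ and $T_+, T_- \in \CV$ such that $F$ acts
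  freely on $T_+$ and on $T_-$, and $T\theta^n \to T_+$ uniformly on
  compact subsets of $\CV \setminus \{T_-\}$.
\end{theorem}

To measure the scale of a tree, let $L(T)$ be the largest translation
length of any of the elements $x_j$ and $x_j x_k$. If $\Ch_T(x_j)$ and
$\Ch_T(x_k)$ are at distance $d > 0$ then
$\len{x_j x_k}_T = \len{x_j}_T + \len{x_k}_T + 2d$. So the closed
$L(T)/4$--neighbourhoods of the $\Ch_T(x_j)$ meet pairwise, and being
subtrees they have a common point $p$. The formula
$d(p,up) = \len{u}_T + 2\, d(p, \Ch_T(u))$ now gives
\begin{equation} \label{basepoint}
  d(p, x_j p) \leq 2 L(T) \qquad \text{for all } j.
\end{equation}
In particular $L(T) > 0$, and each ratio $\len{u}_T / L(T)$ is a continuous
function on $\CV$. For a basis $B$, let $|B|$ be the total length of its
elements as words in the $x_j$.

\begin{lemma} \label{powers}
  Let $u$ be a cyclically reduced word in a basis $B$ which begins with
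  $v^m$, where $m \geq 1$. Then in every tree $T$ we have
  \[ m \len{v}_T \leq \len{u}_T + 6 |B| L(T). \]
\end{lemma}
\begin{proof}
  Take $p$ as in \eqref{basepoint}, so that the constant of
  Theorem~\ref{bbt} satisfies $C \leq 2|B|L(T)$. The product $uu$ is
  reduced, so $up$ is within $C$ of $[p, u^2p]$. Its distance from this
  segment is at least $d(p, \Ch_T(u))$. Hence
  $d(p, up) \leq \len{u}_T + 2C$. Also $v^m p$ is within $C$ of $[p, up]$,
  and therefore $m\len{v}_T \leq d(p, v^m p) \leq \len{u}_T + 3C$.
\end{proof}

We now make a sequence of choices. Since $\len{a}_{T_+} > 0$, there is an
$\varepsilon > 0$ such that
\[ \mathcal{U} = \{ T \in \CV \mid \len{a}_T > \varepsilon L(T) \} \]
is a neighbourhood of $T_+$. Let $z = x_1^2 x_2^2 \cdots x_{g-1}^2$ and let
$Z \subset \CV$ be the compact set where $\len{z}_T = 0$. None of the sets
$Z\theta^n$ contains $T_+$ or $T_-$, since these are free actions, and by
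Theorem~\ref{north-south} they converge to $T_+$. So there are
$n_1 < n_2 < \cdots$ such that the sets $Z\theta^{n_i}$ have pairwise
disjoint open neighbourhoods contained in $\mathcal{U}$.

Let $B_i$ be the image of the basis $x_1, \ldots, x_g$ under
$\theta^{-n_i}$, and put
\[ A_i = \theta^{-n_i}\langle x_1, \ldots, x_{g-1} \rangle, \qquad
   t_i = \theta^{-n_i}(x_g), \qquad z_i = \theta^{-n_i}(z). \]
Thus $F = A_i * \langle t_i \rangle$, and $Z\theta^{n_i}$ is the set where
$\len{z_i}_T = 0$. By compactness we can choose $0 < \delta_i \leq 1$ so
that the sets
\[ D_i = \{ T \in \CV \mid \len{z_i}_T \leq \delta_i L(T) \} \]
are pairwise disjoint and contained in $\mathcal{U}$. Finally choose
integers $N_i \geq 10 |B_i| / \delta_i$ and put
$t'_i = z_i^{N_i} t_i z_i^{-N_i}$.

\begin{definition}
  A tree $T$ is \emph{$i$--special} if $\Ch_T(t_i)$ meets $\Ch_T(t'_i)$.
\end{definition}

\begin{lemma} \label{special}
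  Every $i$--special tree lies in $D_i$.
\end{lemma}
\begin{proof}
  A common point of the two characteristic sets is moved a distance at
  most $2\len{t_i}_T$ by $t'_i t_i$. By \eqref{basepoint} this gives
  $\len{t'_i t_i}_T \leq 4|B_i| L(T)$. The word
  $z_i^{N_i} t_i z_i^{-N_i} t_i$ is cyclically reduced in $B_i$, so
  Lemma~\ref{powers} gives $N_i \len{z_i}_T \leq 10 |B_i| L(T)$.
\end{proof}

Fix an integer $K > (6g+2)/\varepsilon$. Say that $u \in F$ is \emph{tame}
if no cyclically reduced conjugate of $u$, written in the basis
$x_1, \ldots, x_g$, begins with $a^K$ or $a^{-K}$.

\begin{lemma} \label{tame}
  If $T \in \mathcal{U}$ and $\len{u}_T \leq 2L(T)$ then $u$ is tame. In
  particular, for every $i$, all elements of $A_i$ and of
  $A_i t_i^{\pm 1} A_i t_i^{-1}$ are tame.
\end{lemma}
\begin{proof}
  If $u$ were not tame then Lemma~\ref{powers} would give
  $K \varepsilon L(T) \leq (2 + 6g) L(T)$, contrary to the choice of $K$.

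  For the second statement let $T$ be the Cayley tree of $B_i$ with all
  edges collapsed except those labelled $t_i$. The subgroup $A_i$ fixes a
  vertex, so $T \in D_i \subset \mathcal{U}$. Translation lengths in $T$
  are integers, so $L(T) \geq 1$, and the elements in question have
  translation length at most $2$.
\end{proof}

\begin{definition}
  Identify $F_2$ with $\langle a, b \rangle$. Define
  $\psi \colon F \to F_2$ by $\psi(a) = a$, $\psi(b) = b$ and
  \[ \psi(x_j) = a^{jK}\, b\, a^{(2g+j)K}\, b\, a^{jK}
     \qquad \text{for } 3 \leq j \leq g. \]
\end{definition}

\begin{lemma} \label{decode}
  Tame elements with conjugate images under $\psi$ are conjugate. In
  particular the only tame element of $\ker \psi$ is the identity. If $u$
  is tame and $\psi(u)$ is a proper power then so is $u$.
\end{lemma}
\begin{proof}
  Powers of $a$ are fixed by $\psi$. Any other tame conjugacy class is
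  represented by a reduced cyclic word
  $l_1 a^{k_1} l_2 a^{k_2} \cdots l_r a^{k_r}$, where each $l_m$ is one of
  $b^{\pm 1}, x_3^{\pm 1}, \ldots, x_g^{\pm 1}$ and $|k_m| < K$. Put
  $\nu(b^{\pm 1}) = 0$ and $\nu(x_j^{\pm 1}) = \pm jK$. The image is a
  cyclic word made of $r$ blocks, each of the form $b^{\pm 1}$ or
  $(b\, a^{(2g+j)K}\, b)^{\pm 1}$, separated by the powers $a^{E_m}$, where
  \[ E_m = \nu(l_m) + k_m + \nu(l_{m+1}). \]
  Cancellation can only occur if $E_m = 0$ and the letters $l_m$ and
  $l_{m+1}$ have opposite signs. Reducing modulo $K$, this forces
  $k_m = 0$, and then $l_{m+1} = l_m^{-1}$, which is impossible. So the
  image is cyclically reduced as written, and it involves $b$.

  We have $|E_m| < (2g+1)K$, whereas the power of $a$ inside a block has
  exponent at least $(2g+3)K$ in absolute value. So the blocks can be read
  off from the image. They determine the $l_m$, and then the $E_m$
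  determine the $k_m$. Thus the cyclic word is recovered from its image.
  Moreover a rotational symmetry of the image preserves the division into
  blocks, and so comes from a rotational symmetry of the original word.
\end{proof}

\begin{theorem} \label{rigid}
  Let $T$ be an $i$--special tree.
  \begin{enumerate}
  \item No non-trivial element of $\ker \psi$ fixes a point of $T$.
  \item Suppose that $\alpha \in \Aut(F)$ satisfies $\psi\alpha = \psi$
    and that $T\alpha$ is $j$--special. Then $\alpha$ is inner and $i = j$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{special} we have $T \in D_i \subset \mathcal{U}$. So an
  element fixing a point of $T$ is tame, and the first statement follows
  from Lemma~\ref{decode}.

  The second statement is unchanged if we replace $(T, \alpha)$ by
  $(T\alpha, \alpha^{-1})$, so we may assume that $L(T\alpha) \leq L(T)$.
  Since $T\alpha \in D_j$,
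  \[ \len{\alpha(z_j)}_T = \len{z_j}_{T\alpha} \leq L(T\alpha) \leq L(T). \]
  By Lemma~\ref{tame} both $\alpha(z_j)$ and $z_j$ are tame. They have the
  same image under $\psi$, so $\alpha(z_j) = v z_j v^{-1}$ for some
  $v \in F$, and $\psi(v)$ commutes with $\psi(z_j)$. As $g \geq 3$, the
  element $z_j$ is not a proper power, and by Lemma~\ref{decode} neither is
  $\psi(z_j)$. So $\psi(v)$ is a power of $\psi(z_j)$. After multiplying
  $v$ on the right by a power of $z_j$ we have $v \in \ker \psi$. Composing
  $\alpha$ with conjugation by $v^{-1}$, we may now assume that
  $\psi\alpha = \psi$ and $\alpha(z_j) = z_j$. We show that such an
  $\alpha$ is the identity.

  The Whitehead graph of $z$ in $\langle x_1, \ldots, x_{g-1} \rangle$ is
  a circle. By Whitehead's cut vertex lemma \cite{Stallings}, $z_j$ lies in
  no proper free factor of $A_j$. Now $A_j \cap \alpha(A_j)$ is a free
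  factor of $A_j$ containing $z_j$, so $A_j \subseteq \alpha(A_j)$. The
  same applies to $\alpha^{-1}$, and hence $\alpha(A_j) = A_j$. By
  Lemmas~\ref{tame} and~\ref{decode}, $\psi$ is injective on $A_j$. So
  $\alpha$ is the identity on $A_j$.

  An automorphism of $A_j * \langle t_j \rangle$ that preserves $A_j$ takes
  $t_j$ into $A_j t_j^{\pm 1} A_j$, see \cite[Section 3.2]{BFH}. So
  $\alpha(t_j) t_j^{-1}$ is tame by Lemma~\ref{tame}. It lies in
  $\ker \psi$, and therefore $\alpha(t_j) = t_j$.

  This proves that the original $\alpha$ is inner. It follows that
  $T\alpha = T$ lies in both $D_i$ and $D_j$, and so $i = j$.
\end{proof}

\section{Calculating the homomorphism} \label{calc}

We return to an epimorphism $\varphi \colon \pi \to F_2$. By
Theorem~\ref{simply-connected}, the method of Section~\ref{method} will
apply to the action of $\stab(\varphi)$ on $\X$ once we have supplied the
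labels and the integers $\tw_\ell$.

\subsection*{The labels}

A \emph{marking} is an epimorphism $\mu \colon \pi \to F$ such that
$\psi\mu$ is conjugate to $\varphi$. We identify markings that differ by an
inner automorphism of $F$. The group $\stab(\varphi)$ acts on markings by
$f\mu = \mu \circ f_*^{-1}$. Write $\Sigma_\mu$ for the cover of $\Sigma$
corresponding to $\ker \mu$, which has deck group $F$.

Say that a multicurve $\sigma$ \emph{carries} $\mu$ if $\mu$ kills every
loop contained in a piece of $\sigma$. Then $\sigma$ is a null system, and
$\mu$ factors through the fundamental group of the dual graph. The rank of
this free group is $g$ minus the total genus of the pieces. Since it maps
onto $F$, all the pieces are planar and the map is an isomorphism. So the
dual graph of the preimage of $\sigma$ in $\Sigma_\mu$ is a simplicial tree
on which $F$ acts freely. We denote it by $T(\sigma, \mu)$. The action is
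minimal, as every vertex has valence at least three. The surface
$\Sigma_\mu$ is made of planar pieces glued in the pattern of a tree, so it
is planar.

\begin{definition}
  A \emph{label} is a pair $(\mu, i)$, where $\mu$ is a marking and
  $i \geq 1$ is the index. A vertex $\sigma$ of $\X$ has label $(\mu, i)$
  if $\sigma$ carries $\mu$ and $T(\sigma, \mu)$ is $i$--special.
\end{definition}

This labelling is equivariant, since $T(f\sigma, f\mu) = T(\sigma, \mu)$.

\begin{proposition} \label{labels}
  A vertex has at most one label. If $\sigma' \subset \sigma$ are vertices
  and $\sigma$ has label $(\mu, i)$, then so does $\sigma'$.
\end{proposition}
\begin{proof}
  Suppose that $\sigma$ has labels $(\mu, i)$ and $(\mu', j)$. As $\psi$ is
  onto, we can choose representatives with $\psi\mu = \psi\mu' = \varphi$.
  Both identify $F$ with the fundamental group of the dual graph, so
  $\mu = \alpha\mu'$ for some $\alpha \in \Aut(F)$. Then
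  $\psi\alpha = \psi$ and $T(\sigma, \mu') = T(\sigma, \mu)\alpha$. By
  Theorem~\ref{rigid}, $\alpha$ is inner and $i = j$, so the two labels are
  equal.

  For the second statement, let $T'$ be obtained from $T(\sigma, \mu)$ by
  collapsing the edges that come from $\sigma \setminus \sigma'$. Some
  edges survive because $\sigma'$ is not empty. The collapse takes the axis
  of an element either onto its axis in $T'$ or to a fixed point, so $T'$
  is $i$--special. The vertex stabilisers of $T'$ are conjugates of the
  images under $\mu$ of the fundamental groups of the pieces of $\sigma'$.
  As $\sigma'$ is a null system they lie in $\ker \psi$, so they are
  trivial by Theorem~\ref{rigid}. Hence $\sigma'$ carries $\mu$, and
  $T(\sigma', \mu) = T'$.
\end{proof}

This gives $M_1$. It also shows that if $\ell = (\mu, i)$ then every
$\sigma \in \partial \ell$ contains a vertex with label $\ell$. So $\sigma$
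carries $\mu$, and since $\sigma$ is plain, the axes of $t_i$ and $t'_i$ in
$T(\sigma, \mu)$ are disjoint.

\subsection*{The twisting numbers}

Fix a label $\ell = (\mu, i)$ that occurs at some vertex, and write
$t = t_i$ and $t' = t'_i$. A \emph{$t$--line} is a path
$\xi \colon \R \to \Sigma_\mu$ with $\xi(s+1) = t\,\xi(s)$ for all $s$, and
\emph{$t'$--lines} are defined in the same way. The elements $t$ and $t'$
do not commute, so they generate a free group of rank two and the elements
$t^{-k} t'^m$ are all distinct. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $P, Q \subset \Sigma_\mu$ are compact then $t^k P$ meets
  $t'^m Q$ for only finitely many pairs $(k, m)$.
\end{itemize}
So a $t$--line $\xi$ and a $t'$--line $\eta$ have an algebraic intersection
number $\xi \cdot \eta$, and it is unchanged by homotopies through such
lines.

\begin{lemma} \label{planar}
  For $t$--lines $\xi$ and $\xi'$, the integer
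  $\xi' \cdot \eta - \xi \cdot \eta$ does not depend on the $t'$--line
  $\eta$.
\end{lemma}
\begin{proof}
  Let $\gamma$ be a path from $\xi(0)$ to $\xi'(0)$. Restrict $\xi$ and
  $\xi'$ to $[-k, k]$ and join their ends by $t^{k}\gamma$ and
  $t^{-k}\gamma$ to make a loop. Make a second loop in the same way from
  two $t'$--lines $\eta$ and $\eta'$. By $(*)$, when $k$ is large the
  intersection number of the two loops is
  $(\xi' - \xi) \cdot (\eta' - \eta)$. This is zero because $\Sigma_\mu$ is
  planar.
\end{proof}

Let $\sigma \in \partial \ell$. The vertices and edges of the axis of $t$
in $T(\sigma, \mu)$ correspond to pieces and circles in $\Sigma_\mu$. Their
union is connected and $t$--invariant, so it contains a $t$--line. We say
that such a line \emph{follows} $\sigma$, and we use the same term for
$t'$--lines. Because the two axes are disjoint, a $t$--line and a
$t'$--line which both follow $\sigma$ are disjoint.

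\begin{definition}
  Given $\sigma, \sigma' \in \partial \ell$, choose $t$--lines $\xi$ and
  $\xi'$ following $\sigma$ and $\sigma'$ respectively, and choose any
  $t'$--line $\eta$. Define
  $\tw_\ell(\sigma, \sigma') = \xi' \cdot \eta - \xi \cdot \eta$.
\end{definition}

\begin{proposition}
  These integers are well defined and satisfy $M_2$, $M_3$ and $M_4$.
\end{proposition}
\begin{proof}
  Two $t$--lines following $\sigma$ are both disjoint from a $t'$--line
  following $\sigma$. By Lemma~\ref{planar} they have the same intersection
  number with every $t'$--line. So the definition does not depend on the
  lines chosen. An isotopy of $\Sigma$ moving $\sigma$ lifts to an
  equivariant isotopy of $\Sigma_\mu$, which moves $\xi$ through
  $t$--lines. Changing $\mu$ by an inner automorphism moves all the lines
  by a single deck transformation. Neither affects the result.

  Condition $M_2$ is immediate. If $\sigma \subset \sigma'$ then a line
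  following $\sigma'$ also follows $\sigma$, which gives $M_3$. An element
  $f \in \stab(\varphi)$ lifts to an equivariant orientation-preserving
  homeomorphism $\Sigma_\mu \to \Sigma_{f\mu}$, which gives $M_4$.
\end{proof}

\subsection*{The images of meridian twists}

Let $V$ be a handlebody with boundary $\Sigma$. A \emph{meridian} is a
curve that bounds a disc in $V$. The Dehn twist $\tau_c$ about a meridian
$c$ stabilises every homomorphism from $\pi$ that factors through
$\pi_1 V$.

\begin{proposition} \label{images}
  Suppose that the epimorphism $\varphi \colon \pi \to F_2$ factors through
  $\pi_1 V$. Then there is a homomorphism
  $\lambda \colon \stab(\varphi) \to F_\infty$ with the following
  properties.
  \begin{enumerate}
  \item For every $i$ there is a meridian $c_i$ such that
    $\lambda(\tau_{c_i})$ is conjugate to $e_i^{\pm 2}$.
  \item If $f$ is represented by a homeomorphism which fixes a one-holed
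    torus on which $\varphi$ is trivial, then $\lambda(f) = 1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Nielsen's theorem we can identify $\pi_1 V$ with $F$ in such a way
  that the map $\mu \colon \pi \to \pi_1 V$ satisfies $\psi\mu = \varphi$.
  So $\mu$ is a marking. Every automorphism of $\pi_1 V$ is induced by a
  homeomorphism of $V$ \cite{Griffiths}. Hence every basis of $F$ is dual
  to a multicurve $\sigma$ made of $g$ meridians, meaning that $\sigma$
  carries $\mu$ and $T(\sigma, \mu)$ is the Cayley tree of that basis.

  First apply this to the basis consisting of $a$, $b$ and the elements
  $x_j \psi(x_j)^{-1}$ for $j \geq 3$. These last elements lie in
  $\ker \psi$, so the two curves dual to $a$ and $b$ already form a null
  system. Its complement has genus $g - 2 > 0$, so it is a plain vertex.
  All the hypotheses of Section~\ref{method} now hold, and we take
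  $\lambda$ from Theorem~\ref{machine}.

  Fix $i$ and drop it from the notation. Write
  $B = \{y_1, \ldots, y_{g-1}, t\}$, so that
  $z = y_1^2 \cdots y_{g-1}^2$ and $t' = z^N t z^{-N}$. Let $\sigma$ be
  dual to the basis $y_1, \ldots, y_{g-1}, s$, where $t = z^{N+1} s$, and
  let $c \in \sigma$ be the curve dual to $y_1$. In $T(\sigma, \mu)$ the
  axis of $t$ runs along the segment $[1, z^{N+1}]$, entering and leaving
  it by edges labelled $s$. The axis of $t'$ is its translate by $z^N$. So
  the two axes meet exactly in the segment $[z^N, z^{N+1}]$, which they
  traverse in the same direction. In particular $\sigma$ has label
  $\ell = (\mu, i)$. Exactly two edges of the common segment are labelled
  $y_1$.

  The twist $\tau_c$ fixes $\sigma$. It lifts to the product $\tilde\tau$
  of the twists about all the lifts $\tilde c$ of $c$ to $\Sigma_\mu$, and
  $\tilde\tau$ commutes with $F$. Let $\sigma' \in \partial\ell$, let $\xi$
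  be a $t$--line following $\sigma'$ and let $\eta$ be a $t'$--line. Then
  $\tilde\tau\xi$ follows $\tau_c\sigma'$. It is obtained from $\xi$ by
  inserting a copy of $\tilde c$ at each crossing with a lift $\tilde c$,
  so
  \[ \tw_\ell(\sigma', \tau_c\sigma')
     = \tilde\tau\xi \cdot \eta - \xi \cdot \eta
     = \pm \sum_{\tilde c} (\xi \cdot \tilde c)(\eta \cdot \tilde c), \]
  where the sign depends only on conventions. Each $\tilde c$ separates
  $\Sigma_\mu$ and corresponds to an edge of $T(\sigma, \mu)$ labelled
  $y_1$. Any $t$--line runs from one end of the axis of $t$ to the other.
  So $\xi \cdot \tilde c$ is zero unless this edge lies on that axis, and
  is then $\pm 1$ according to the direction in which the axis crosses it.
  The same holds for $\eta$ and $t'$. The sum therefore has two non-zero
  terms, both equal to $1$. The first property now follows from
  Theorem~\ref{machine}.

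  Suppose that $f$ fixes a one-holed torus $Y$ on which $\varphi$ is
  trivial. Then $f$ preserves the subcomplex spanned by the null systems
  disjoint from $Y$. This is non-empty and connected by
  Theorem~\ref{simply-connected}. Its vertices have a piece of positive
  genus, so they are plain. Hence $\lambda(f) = 1$ by
  Theorem~\ref{machine}.
\end{proof}

\begin{theorem} \label{main}
  Let $V$ be a handlebody of genus $g \geq 3$ with boundary $\Sigma$, and
  let $\Lambda$ be a group with a non-abelian free quotient. Let
  $\omega \colon \pi \to \Lambda$ be an epimorphism that factors through
  $\pi_1 V$. Then $\stab(\omega)$ maps onto a free group of infinite rank.
  So does every subgroup of $\stab(\omega)$ that contains the twists about
  the meridians of $V$.
\end{theorem}
\begin{proof}
  Let $\varphi$ be the composite of $\omega$ with an epimorphism
  $\Lambda \to F_2$, so that $\stab(\omega) \subseteq \stab(\varphi)$.
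  Restrict the homomorphism $\lambda$ of Proposition~\ref{images} to the
  given subgroup. Its image is a subgroup of $F_\infty$, so it is free. A
  finitely generated subgroup of $F_\infty$ involves only finitely many of
  the $e_i$. The image contains a conjugate of $e_i^2$ for every $i$, so
  its rank is infinite.
\end{proof}

\begin{corollary} \label{iff}
  Let $g \geq 3$ and let $\omega \colon \pi \to F_n$ be an epimorphism. If
  $n \leq 1$ then $\stab(\omega)$ is finitely generated. If $n \geq 2$ then
  it maps onto a free group of infinite rank.
\end{corollary}
\begin{proof}
  For $n = 0$ the stabiliser is the whole mapping class group. For $n = 1$
  it contains the Torelli group, which is finitely generated
  \cite{Johnson}. The quotient is the stabiliser of a primitive vector in
  $\mathrm{Sp}_{2g}(\Z)$. This is an extension of
  $\mathrm{Sp}_{2g-2}(\Z)$ by a finitely generated nilpotent group, so it
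  too is finitely generated.

  Let $n \geq 2$. Represent $\omega$ by a map from $\Sigma$ to a wedge of
  circles which is transverse to a point of each circle other than the
  wedge point. The essential components of the preimage of these points
  give a multicurve on whose pieces $\omega$ is trivial. Extend it to a
  pants decomposition, and let $V$ be the handlebody in which the curves of
  this decomposition bound discs. Then $\omega$ factors through $\pi_1 V$,
  and Theorem~\ref{main} applies.
\end{proof}

Finally we turn to stabilisation. Let $\Sigma_g^1$ be the surface of genus
$g$ with one boundary component, based at a point of the boundary. Given
$\omega \colon \pi_1\Sigma_g^1 \to \Lambda$, let
$\mathcal{I}(\Sigma_g^1, \omega)$ be the group of mapping classes $f$,
fixing the boundary pointwise, with $\omega \circ f_* = \omega$. Adding a
handle on which the homomorphism is trivial gives
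$\omega' \colon \pi_1\Sigma_{g+1}^1 \to \Lambda$, and extension by the
identity gives the stabilisation map of \cite{Putman}.

\begin{corollary} \label{unstable}
  Let $2 \leq n \leq g$, and let
  $\omega \colon \pi_1\Sigma_g^1 \to F_n$ be an epimorphism that kills the
  boundary. Then the cokernel of the stabilisation map
  \[ H_1(\mathcal{I}(\Sigma_g^1, \omega); \Z) \longrightarrow
     H_1(\mathcal{I}(\Sigma_{g+1}^1, \omega'); \Z) \]
  has infinite rank.
\end{corollary}
\begin{proof}
  Cap off $\Sigma_{g+1}^1$ with a disc to get a closed surface of genus at
  least three. The map induced by $\omega'$ factors through a handlebody
  $V$, as in the previous proof. Let $\varphi$ be its composite with an
  epimorphism $F_n \to F_2$. Capping off and applying
  Proposition~\ref{images} gives homomorphisms
  \[ \mathcal{I}(\Sigma_{g+1}^1, \omega') \longrightarrow \stab(\varphi)
     \longrightarrow F_\infty. \]
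  Each meridian of $V$ can be isotoped into $\Sigma_{g+1}^1$. There it is
  killed by $\omega'$, so the twist about it lies in
  $\mathcal{I}(\Sigma_{g+1}^1, \omega')$. The image of the composite is
  therefore free of infinite rank. Elements of
  $\mathcal{I}(\Sigma_g^1, \omega)$ fix the new handle, so the composite
  kills them. Abelianising gives the result.
\end{proof}

The groups in Corollary~\ref{unstable} are the fundamental groups of
components of the moduli spaces of surfaces mapping to a wedge of $n$
circles. So the stability theorem of Cohen--Madsen does not extend to the
background space $S^1 \vee S^1$, even after restricting to maps which are
surjective on fundamental groups.

\begin{thebibliography}{99}

\bibitem{BBM}
M.~Bestvina, K.-U.~Bux and D.~Margalit.
The dimension of the Torelli group.
\emph{J. Amer. Math. Soc.} 23 (2010), 61--105.

\bibitem{BFH}
M.~Bestvina, M.~Feighn and M.~Handel.
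The Tits alternative for $\mathrm{Out}(F_n)$ I: Dynamics of
exponentially-growing automorphisms.
\emph{Ann. of Math.} 151 (2000), 517--623.

\bibitem{Brown}
K.~S.~Brown.
Presentations for groups acting on simply-connected complexes.
\emph{J. Pure Appl. Algebra} 32 (1984), 1--10.

\bibitem{CohenMadsen}
R.~L.~Cohen and I.~Madsen.
Surfaces in a background space and the homology of mapping class groups.
\emph{Proc. Sympos. Pure Math.} 80, Part 1 (2009), 43--76.

\bibitem{CullerMorgan}
M.~Culler and J.~W.~Morgan.
Group actions on $\R$-trees.
\emph{Proc. London Math. Soc.} 55 (1987), 571--604.

\bibitem{Ershov}
M.~Ershov.
On finite presentability of some partial Torelli subgroups of
$\mathrm{Aut}(F_n)$.
arXiv:2601.01377.

\bibitem{GJLL}
D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig.
An index for counting fixed points of automorphisms of free groups.
\emph{Duke Math. J.} 93 (1998), 425--452.

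\bibitem{Griffiths}
H.~B.~Griffiths.
Automorphisms of a 3-dimensional handlebody.
\emph{Abh. Math. Sem. Univ. Hamburg} 26 (1964), 191--210.

\bibitem{Hatcher}
A.~Hatcher.
The cyclic cycle complex of a surface.
arXiv:0806.0326.

\bibitem{HatcherThurston}
A.~Hatcher and W.~Thurston.
A presentation for the mapping class group of a closed orientable surface.
\emph{Topology} 19 (1980), 221--237.

\bibitem{Johnson}
D.~Johnson.
The structure of the Torelli group I: A finite set of generators for
$\mathcal{I}$.
\emph{Ann. of Math.} 118 (1983), 423--442.

\bibitem{KL1}
I.~Kapovich and M.~Lustig.
Geometric intersection number and analogues of the curve complex for free
groups.
\emph{Geom. Topol.} 13 (2009), 1805--1833.

\bibitem{KL2}
I.~Kapovich and M.~Lustig.
Ping-pong and Outer space.
\emph{J. Topol. Anal.} 2 (2010), 173--201.

\bibitem{LevittLustig}
G.~Levitt and M.~Lustig.
Irreducible automorphisms of $F_n$ have north--south dynamics on
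compactified outer space.
\emph{J. Inst. Math. Jussieu} 2 (2003), 59--72.

\bibitem{Luft}
E.~Luft.
Actions of the homeotopy group of an orientable 3-dimensional handlebody.
\emph{Math. Ann.} 234 (1978), 279--292.

\bibitem{LyndonSchupp}
R.~C.~Lyndon and P.~E.~Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{McCullough}
D.~McCullough.
Twist groups of compact 3-manifolds.
\emph{Topology} 24 (1985), 461--474.

\bibitem{Putman}
A.~Putman.
Partial Torelli groups and homological stability.
arXiv:1901.06624.

\bibitem{Stallings}
J.~R.~Stallings.
Whitehead graphs on handlebodies.
In \emph{Geometric Group Theory Down Under}, de Gruyter, 1999, 317--330.

\end{thebibliography}

\end{document}
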